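\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{ex}{Example}
\newtheorem{rk}{Remark}
\newenvironment{pf}[1][Proof]{\noindent{\bf #1:} }{\hfill$\square$\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\M}{\mathbb M}
\newcommand{\X}{\mathbb X}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathbb A}
\newcommand{\cE}{\mathcal E}
\newcommand{\dd}{\mathbf d}
\newcommand{\pdo}{$\Psi$do}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title{When can weighted Chern-Weil forms be renormalised?}
\author{Claude}
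\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
Chern-Weil forms built from weighted traces on pseudodifferential bundles are not closed in general. Mickelsson and Paycha renormalised them by local counterterms for families of Dirac operators on a trivial fibration. We determine when such a renormalisation exists.

Given any elliptic family on any fibration, an explicit Wodzicki residue serves as a counterterm. Without an elliptic family, and for bundles modelled on $C^\infty(M,E)$, a counterterm of degree $2j$ which is natural up to exact forms exists if and only if $j\le J(M,E)$. Here $J$ is an explicit cohomological invariant with values $0$, $1$ or $\infty$. For $M$ orientable of odd dimension, the condition reads $2\,{\rm rk}\,E<\dim M$. A counterterm which is natural at the level of forms never exists.

\section*{Introduction}
On a vector bundle of finite rank with curvature $\Omega$, the forms $\tr(\Omega^j)$ are closed and their classes do not depend on the connection. The same is true for bundles with fibre $C^\infty(M,E)$ and structure group $G_{-\infty}$, the invertible smoothing perturbations of the identity. Here $E$ is a bundle of rank $r$ over a closed manifold $M$ of dimension $n$.

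For the group $G$ of invertible pseudodifferential operators of order zero, the residue and the leading symbol traces give Chern-Weil classes \cite{PR2,LRST}, but these traces vanish on smoothing operators. The trace $\tr^Q$ weighted by an elliptic operator $Q$ of order $q>0$ does extend the ordinary trace. It has, however, an anomaly:
$$d\,\tr^Q(\Omega^j)=-\frac1q\,\res\left([\nabla,\log Q]\,\Omega^j\right).$$

Mickelsson and Paycha \cite{MP} proposed to cancel the anomaly by a {\it local} counterterm, meaning one which is insensitive to smoothing perturbations. The outcome should be a closed form whose class is independent of the connection. Their Theorem 1 achieves this for a superconnection $D+\nabla$, using the forms of Scott \cite{Sc} and Paycha and Scott \cite{PS}. It applies to Dirac families on a trivial fibration, and they point out that the curvature of the horizontal distribution defeats their comparison on a general one. They also treat Grassmannian forms under a contractibility assumption. These cases are surveyed in \cite{Pa}, and to our knowledge no general criterion has been given. We answer the general question in three parts.

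Suppose first that an elliptic family $D:\cE^+\to\cE^-$ is given. Then
$$\str^Q(\Omega^j)+\tau_j\quad\hbox{is closed and represents}\quad j!\,(-2i\pi)^j\,\ch_j(\ind D),$$
where $\tau_j$ is an explicit residue (see Theorem \ref{thm:ell}). The fibration, the connections, the weights and the order of $D$ are arbitrary.

Our main result concerns the case when no operator is given. The counterterm must then be required to respect isomorphisms, since otherwise the problem has a trivial solution (see Remark \ref{rk:trivial}). We define an integer or infinite invariant $J(M,E)\in\{0,1,\infty\}$ from the cohomology of the cosphere bundle, and prove (see Theorem \ref{thm:main}) that
$$\hbox{a natural counterterm of degree $2j$ exists}\iff j\le J(M,E).$$
Naturality is understood modulo exact forms. The answer is the same whether or not the underlying fibration is allowed to be twisted. We have $J=\infty$ when $2r<n$, for instance for scalar operators in dimension at least three, and $J=0$ when $r>n$. Both bounds are sharp, and the value $J=1$ occurs. It follows that the Chern character of $G_{-\infty}$-bundles extends to $G$-bundles exactly when $J=\infty$ (see Corollary \ref{cor:ext}).

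The counterterms in the positive cases come from an extension argument and not from a universal formula. This is unavoidable: for no pair $(M,E)$ and no $j\ge1$ is there a counterterm which commutes with pull-backs at the level of forms (see Theorem \ref{thm:strict}). In the last section we replace the contractibility assumption of \cite{MP} by a necessary and sufficient condition.

Theorem \ref{thm:ell} and the index formula for the anomaly (Proposition \ref{prop:class}) are close to earlier work. Degree two was studied by Paycha and Rosenberg \cite{PR1}. Regularised trace formulae for the index of a family appear in \cite{Sc,PS,MR} and in Perrot's paper \cite{Pe1}, and Perrot \cite{Pe2} identified the Radul cocycle with the Todd class in cyclic cohomology. Rochon \cite{R} showed that the compact perturbations of the identity are weakly contractible inside $G$ once the rank is stabilised, which suggests our negative answer in large rank. The new results are the classification for each $(M,E,j)$, including the positive answers in small rank, and Theorem \ref{thm:strict}. We borrow ideas from Thom \cite{T} on mapping spaces, from Cheeger and Simons \cite{CS} on describing forms by their periods, and from Freed and Hopkins \cite{FH} on natural forms.

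\section{The geometric setup}
Let $M$ be a closed connected manifold of dimension $n\ge1$, not necessarily orientable, and let $E\to M$ be a complex vector bundle of rank $r\geq 1$. Base manifolds $B$ are compact and may have boundary or corners. Operators are classical of integer order, and all families are smooth. A {\it symbol} is an operator modulo smoothing operators, and $\bar A$ denotes the symbol of $A$. The quotient $\bar G=G/G_{-\infty}$ consists of the invertible symbols of order zero with Fredholm index zero.

\begin{defn}
A {\rm \pdo\ bundle} of type $(M,E)$ is a bundle $\cE\to B$ with fibre $C^\infty(M,E)$ whose transition functions are locally of the form $A(b)\phi(b)$. Here $A(b)\in G$, and $\phi(b)$ is a vector bundle automorphism of $E$ covering a diffeomorphism of $M$. A {\rm symbol bundle} is given by transition functions of this form with $A(b)\in\bar G$, the cocycle condition holding modulo smoothing operators. Isomorphisms are locally of the same form as transition functions.
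\end{defn}

Each \pdo\ bundle has a symbol bundle, and each symbol bundle arises in this way locally. The diffeomorphisms define a fibration $\pi:\M\to B$. Taking $\phi=1$ gives the $G$-bundles and the $\bar G$-bundles.

Let $\rho:\X\to\M$ be the vertical cosphere bundle. Its fibre over a point of $B$ is $X=S^*M$. The leading symbols of the transition functions define a vector bundle $V\to\X$ of rank $r$, isomorphic to $\rho^*E$ on each copy of $X$. The basic example is $\cE=\pi_*\E$ for a vector bundle $\E\to\M$, in which case $V=\rho^*\E$. If moreover $\M=B\times M$, we call $\cE$ a {\it gauge bundle}.

A connection is locally $\nabla=d+\theta$, where $\theta$ is a one-form with values in operators of any order. On a symbol bundle it takes values in symbols. This makes sense because $\phi^{-1}d\phi$ is a differential operator.

Cohomology has rational coefficients, or complex ones when forms are involved. We orient $X$ as the boundary of the disc bundle in $T^*M$, so that
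\begin{equation}\label{eq:bound}
\int_{\X/B}\rho^*a=0\qquad\forall a\in H^*(\M).
\end{equation}
We often omit $\rho^*$ from the notation, and write $\Td$ for the Todd class of the complexified vertical tangent bundle.

An automorphism $\sigma$ of $\rho^*\E$ has a mapping torus $V_\sigma\to S^1\times\X$. With $t$ the generator of $H^1(S^1;\Z)$, we define odd classes $\ch(\sigma)$ and $\delta(\sigma)$ by
$$\ch(V_\sigma)=\ch(\E)+t\,\ch(\sigma),\qquad c(V_\sigma)=c(\E)+t\,\delta(\sigma).$$
For a family $g$ on $\pi_*\E$ with leading symbol $\sigma$, the index theorem \cite{AS} reads
\begin{equation}\label{eq:AS}
\ch(\ind g)=\pm\int_{\X/B}\ch(\sigma)\Td.
\end{equation}
Such universal signs will play no role. On a bundle of finite rank, the component $\ch_j$ is represented by $\frac1{j!}\left(\frac i{2\pi}\right)^j\tr(\Omega^j)$.

\section{Weighted traces (a short review)}
Let $Q$ be an invertible elliptic operator of order $q>0$ with a spectral cut. The weighted trace of $A$ is the finite part at $z=0$ of the meromorphic continuation of $\tr(AQ^{-z})$. We denote it by $\tr^L(A)$, where $L=\frac1q\log Q$. It is the usual trace on smoothing operators. The operators $L-L'$ and $[A,L]$ are classical, and (see \cite{CDP} or \cite[Section 2]{MP})
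\begin{align}
\tr^L(A)-\tr^{L'}(A)&=-\res\left(A\,(L-L')\right),\label{eq:change}\\
\tr^L([A,A'])&=\res\left([A,L]\,A'\right).\label{eq:comm}
\end{align}
In particular $\tr^L$ only depends on $L$ modulo smoothing operators.

We call {\it weight} any symbol $L=\frac1q\log Q+C$ with $C$ classical, and define $\tr^L$ by (\ref{eq:change}). Both identities remain valid since $\res$ is a trace, and the weights now form an affine space. A weight is {\it standard} if $L=\log Q$, where $Q$ has order one and positive scalar leading symbol. Such symbols $Q$ form a convex set. Both kinds of weights are preserved under conjugation by invertible symbols and by automorphisms of $E$, so they exist on every symbol bundle.

Let $A_0$ be an invertible operator from sections of $E_1$ to sections of $E_2$, and suppose that $L_1=\bar A_0^{-1}L_2\bar A_0$. Applying (\ref{eq:comm}) to $[A_0,A_0^{-1}A]$ on $E_1\oplus E_2$ gives
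\begin{equation}\label{eq:cov}
\tr^{L_1}(A_0^{-1}AA_0)=\tr^{L_2}(A).
\end{equation}

We shall also add a finite dimensional summand $W$ to $C^\infty(M,E)$. Operators are then $2\times2$ matrices whose entries involving $W$ are smoothing. The symbol of $A$ is $\bar A_{11}$, and we set $\tr^L(A)=\tr^L(A_{11})+\tr(A_{22})$. Formulae (\ref{eq:change}), (\ref{eq:comm}) and (\ref{eq:cov}) still hold, by the cyclicity of the ordinary trace.

\section{Weighted Chern forms and their anomaly}
A {\it datum} $\dd=(\nabla,L)$ is a connection together with a weight on a \pdo\ bundle. A {\it symbol datum} is the same on a symbol bundle. A datum or symbol datum is {\it standard} if the structure group is $G$ or $\bar G$, the connection form has order $\le0$, and the weight is standard. With $\Omega=\nabla^2$ we set
$$w_j(\dd)=\tr^L(\Omega^j),\qquad\beta_j(\dd)=\res\left([\nabla,L]\,\Omega^j\right).$$
The {\it anomaly} $\beta_j$ is a form of degree $2j+1$, defined for any symbol datum.

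Given two symbol data on the same bundle, put $\theta=\nabla_1-\nabla_0$ and $C=L_1-L_0$. Let $\nabla_s=\nabla_0+s\theta$, with curvature $\Omega_s$, and let $L_s=L_0+sC$. We define
\begin{equation}\label{eq:tau}
\tau_j(\dd_0,\dd_1)=\int_0^1\res\Big(C\,\Omega_s^j-\sum_{a+b=j-1}[\nabla_s,L_s]\,\Omega_s^a\,\theta\,\Omega_s^b\Big)\,ds.
\end{equation}

\begin{lem}\label{lem:basic}
For any operator valued form $\alpha$,
\begin{equation}\label{eq:dtr}
d\tr^L(\alpha)=\tr^L([\nabla,\alpha])-\res([\nabla,L]\,\alpha).
\end{equation}
Consequently:
\begin{enumerate}
\item $dw_j=-\beta_j$, and $\beta_j$ is closed for every symbol datum;
\item $\beta_j(\dd_1)-\beta_j(\dd_0)=d\tau_j(\dd_0,\dd_1)$;
\item for two data on a \pdo\ bundle, $w_j(\dd_1)-w_j(\dd_0)+\tau_j(\dd_0,\dd_1)$ is exact.
\end{enumerate}
\end{lem}
\begin{pf}
In a local trivialisation, (\ref{eq:change}) gives $d\tr^L(\alpha)=\tr^L(d\alpha)-\res(dL\,\alpha)$, and (\ref{eq:comm}) gives $\tr^L([\theta,\alpha])=\res([\theta,L]\alpha)$. This proves (\ref{eq:dtr}). The first statement follows from the Bianchi identity, since a symbol datum lifts locally to a datum.

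The path $(\nabla_s,L_s)$ defines a datum $\tilde\dd$ over $[0,1]\times B$. Its curvature is $\Omega_s+ds\,\theta$, and the covariant derivative of its weight is $[\nabla_s,L_s]+ds\,C$. Hence $\tau_j$ is the integral of $\beta_j(\tilde\dd)$ over $[0,1]$. The homotopy formula, applied to $\beta_j(\tilde\dd)$ and to $w_j(\tilde\dd)$, gives the other two statements.
\end{pf}

\section{Renormalised Chern forms associated with elliptic families}
Let $\cE^\pm$ be \pdo\ bundles of types $(M,E^\pm)$ with the same underlying fibration, and let $\dd^\pm$ be data on them. Let $D:\cE^+\to\cE^-$ be a family of elliptic operators of any order. Its symbol is invertible, so that
$$D^*\dd^-=\left(\bar D^{-1}\,\bar\nabla^-\,\bar D,\ \bar D^{-1}L^-\bar D\right)$$
is a symbol datum on $\cE^+$.

\begin{thm}\label{thm:ell}
For every $j\ge0$ the form
$$w_j^{\rm ren}=w_j(\dd^+)-w_j(\dd^-)+\tau_j(D^*\dd^-,\dd^+)$$
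is closed, and
$$\frac1{j!}\left(\frac i{2\pi}\right)^j[w_j^{\rm ren}]=\ch_j(\ind D).$$
The counterterm $\tau_j$ only depends on the symbols of $D$, $\nabla^\pm$ and $L^\pm$.
\end{thm}
\begin{pf}
Since $B$ is compact, finitely many sections of $\cE^-$ define a map $S:\C^N\to\cE^-$ such that $D+S:\cE^+\oplus\C^N\to\cE^-$ is onto. Its kernel $W$ is a vector bundle of finite rank, and $\ind D=[W]-[\C^N]$. Patching local orthogonal projections gives a smoothing left inverse $\varpi:\cE^+\oplus\C^N\to W$ of the inclusion. Then
$$\hat D=(D+S,\varpi):\cE^+\oplus\C^N\to\cE^-\oplus W$$
is invertible, with symbol $\bar D$.

Choose a connection $\nabla^W$ on $W$. Pulling back $(\nabla^-\oplus\nabla^W,L^-)$ by $\hat D$ gives a datum $\dd_0$ on $\cE^+\oplus\C^N$ with symbol $D^*\dd^-$. By (\ref{eq:cov}), $w_j(\dd_0)=w_j(\dd^-)+\tr(\Omega_W^j)$. The third part of Lemma \ref{lem:basic}, applied to $\dd_0$ and $\dd_1=(\nabla^+\oplus d,L^+)$, shows that
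$$w_j^{\rm ren}-\tr(\Omega_W^j)+\tr(\Omega_{\C^N}^j)$$
is exact.
\end{pf}

\begin{rk}\rm
Take a Dirac family on an arbitrary fibration, with weight $\frac12\log D^2$ and Bismut superconnection $\A$. By \cite[Theorem 2]{MP} and \cite{B}, the form $\str^{\A^2}(\A^{2j})_{[2j]}$ represents the same class as $w_j^{\rm ren}$. Thus it differs from $\str^{D^2}(\Omega^j)$ by the residue $\tau_j$ and an exact form, whatever the curvature of the horizontal distribution.
\end{rk}

\section{The class of the anomaly}
\begin{prop}\label{prop:class}
\begin{enumerate}
\item Let $p$ be a family of idempotent symbols of order zero on $\pi_*\E$, and let $V_p\to\X$ be the range of its leading symbol. For any symbol datum with $[\nabla,p]=0$, the form $\beta_j(p)=\res([\nabla,L]\,p\,\Omega^j)$ is closed, and
$$\frac1{j!}\left(\frac i{2\pi}\right)^j[\beta_j(p)]=\pm\Big(\int_{\X/B}\ch(V_p)\Td\Big)_{[2j+1]}.$$
\item For any symbol bundle, the same formula holds with $\beta_j$ and $V$ in place of $\beta_j(p)$ and $V_p$.
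\end{enumerate}
\end{prop}
\begin{pf}
1. Replacing $L$ by its diagonal part $L-[p,[p,L]]$ does not change $\beta_j(p)$, so we may assume $[L,p]=0$. Lift $(\nabla,L)$ to a datum $\dd$ and pull it back to $S^1\times B$. Consider a family $g$ with symbol $zp+1-p$, where $z\in S^1\subset\C$. Then $g^*\dd=(\nabla+p\,dz/z,\,L)$. Along the segment from $g^*\dd$ to $\dd$, both $\Omega$ and $[\nabla,L]$ are constant, so (\ref{eq:tau}) gives
$$\tau_{j+1}(g^*\dd,\dd)=-(j+1)\,\frac{dz}z\wedge\beta_j(p).$$
By Theorem \ref{thm:ell} with $\dd^\pm=\dd$, the form $\beta_j(p)$ is closed and
$$\ch_{j+1}(\ind g)=\Big[\frac{dz}{2i\pi z}\Big]\,\frac1{j!}\left(\frac i{2\pi}\right)^j[\beta_j(p)].$$
The leading symbol $\sigma$ of $g$ has $\ch(\sigma)=\pm[\frac{dz}{2i\pi z}]\ch(V_p)$. The claim now follows from (\ref{eq:AS}).

2. Embed $E$ in a trivial bundle. Over each open set $U_a$ of a finite trivialising cover, this gives a symbol $i_a$ from the given bundle to $\pi_*\C^m$, with a left inverse $q_a$. Choose functions $\chi_a$ supported in $U_a$ with $\sum\chi_a^2=1$. Then $i=(\chi_ai_a)_a$ has the left inverse $q=\sum\chi_aq_a$. Hence $p=iq$ is an idempotent with $V_p\simeq V$.

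Take $(\nabla,L)$ as in part 1. The symbol datum $(q\nabla i,\,qLi)$ has curvature $q\Omega i$, and the covariant derivative of its weight is $q[\nabla,L]i$. Its anomaly is therefore $\beta_j(p)$. By Lemma \ref{lem:basic}, the class of the anomaly does not depend on the datum.
\end{pf}

\section{Renormalisation without an elliptic family}
\subsection{Natural counterterms and the invariant $J$}
\begin{defn}
A {\rm counterterm} of degree $2j$ for $(M,E)$ assigns to each symbol datum $\dd$ of type $(M,E)$, over each base $B$, a form $f(\dd)\in\Omega^{2j}(B)$ with $df(\dd)=\beta_j(\dd)$. It is {\rm natural} if $f(\dd')-\varphi^*f(\dd)$ is exact whenever $\varphi:B'\to B$ is smooth and $\dd'\simeq\varphi^*\dd$. It is {\rm strictly natural} if this difference always vanishes.
\end{defn}
A counterterm is local in the sense of \cite{MP}, and the equation $df=\beta_j$ says that $w_j+f$ is closed.

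\begin{rk}\label{rk:trivial}\rm
On a fixed \pdo\ bundle with a reference datum $\dd_0$, the local map $f(\dd)=\tau_j(\dd_0,\dd)-w_j(\dd_0)$ makes $w_j+f$ exact. So the problem only has content if some invariance is required. In the other direction, the homotopy formula shows that a natural counterterm satisfies $f(\dd)=f(\dd_0)+\tau_j(\dd_0,\dd)$ modulo exact forms. Its dependence on the connection is thus given by a Wodzicki residue.
\end{rk}

We set
$$K^m=H^m(X)/\rho^*H^m(M),\qquad K=\bigoplus_{m<2r}K^m.$$
Let $o$ be the orientation sheaf of $M$. By the Gysin sequence, integration over the spheres gives
\begin{equation}\label{eq:K}
\rho_*:K^m\simeq H^{m-n+1}(M;o),
\end{equation}
with one exception: $K^{n-1}=0$ when $M$ is orientable and $\chi(M)\ne0$.

Let $\Td_l$ be the component of $\Td$ of degree $2l$; it vanishes for odd $l$. For a class $v$ of odd degree on $X$ we put
$$\kappa_j(v)=\sum_l\frac1{(n+j-l-1)!}\int_Xv\,c(E)^{-1}\Td_l.$$
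By (\ref{eq:bound}), $\kappa_j$ descends to the odd part of $K$. These functionals arise from the identity
\begin{equation}\label{eq:newton}
\ch_m=\frac{(-1)^{m-1}}{(m-1)!}\,(\log c)_{[2m]}\qquad(m\ge1).
\end{equation}
Indeed $\log c(V_\sigma)=\log c(\E)+t\,\delta(\sigma)c(\E)^{-1}$, so on a gauge bundle (\ref{eq:AS}) becomes
\begin{equation}\label{eq:ind}
\ch_j(\ind g)=\pm\sum_l\frac1{(n+j-l-1)!}\Big(\int_X\delta(\sigma)\,c(\E)^{-1}\Td_l\Big)_{[2j]}.
\end{equation}
In particular a single operator has Fredholm index $\pm\kappa_0(\delta(\sigma))$.

\begin{defn}
\begin{itemize}
\item $J(M,E)=\infty$ if $K=0$, or if $K=K^{2r-1}$ has dimension one and $\kappa_0\ne0$ on it.
\item $J(M,E)=1$ if $K=K^d$ has dimension one for some odd $d<2r-1$, and $\kappa_0\ne0$, $\kappa_1=0$ on it.
\item $J(M,E)=0$ in all other cases.
\end{itemize}
\end{defn}

\begin{thm}\label{thm:main}
For $j\ge1$ the following are equivalent.
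\begin{enumerate}
\item[(a)] There is a natural counterterm $f$ of degree $2j$ for $(M,E)$.
\item[(b)] On each gauge bundle of type $(M,E)$ there is a map $f$ from standard symbol data to $2j$-forms with two properties. It is invariant modulo exact forms under automorphisms of the $\bar G$-bundle, and $w_j+f$ is closed with class independent of the standard datum.
\item[(c)] $j\le J(M,E)$.
\end{enumerate}
For $f$ as in (a), the class $[w_j+f]$ is a characteristic class of \pdo\ bundles of type $(M,E)$. On $G_{-\infty}$-bundles it equals $[\tr(\Omega^j)]$.
\end{thm}

\begin{ex}\rm
If $2r<n$, then $K=0$ and $J=\infty$. If $r>n$, then $K$ contains $K^{2n-1}$, on which $\kappa_1\ne0$, so $J=0$. Both bounds are sharp:
\begin{itemize}
\item If $M$ is orientable and $n$ is odd, then $K^{n-1}\ne0$ lies in even degree. Hence $J=0$ as soon as $2r>n$.
\item If $M$ is an even sphere, only $K^{2n-1}$ is non zero. Hence $J=\infty$ for all $r\le n$.
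\end{itemize}
The answer can depend on more than the rank. For a line bundle on the two-torus, $K=K^1$ has dimension one and $\kappa_0=\pm\deg E$ on a generator. So $J=\infty$ if $\deg E\ne0$, and $J=0$ otherwise.
\end{ex}

\begin{ex}\rm
The value $J=1$ occurs. Take the closed $3$-connected almost parallelisable $8$-manifold with signature and fourth Betti number $224$ \cite{KM}. It has $p_1=0$ and $\hat A=-1$. Let $M$ be its connected sum with $113$ copies of $S^3\times S^5$. Then $\chi(M)=b_1=b_2=0$ and $\int_M\Td_4=-2$.

Let $E$ be a bundle of rank $5$ pulled back from $S^8$ with $\int_Mc_4(E)=-3360$. It exists because $3!$ divides $3360$. Then $K=K^7$ has dimension one, and on a suitable generator
$$\kappa_j=\frac{3360}{(7+j)!}-\frac2{(3+j)!}.$$
Thus $\kappa_0=\frac13$ and $\kappa_1=0$. On these bundles $\tr^Q(\Omega)$ can be renormalised, but $\tr^Q(\Omega^2)$ cannot.
\end{ex}

\subsection{Construction of the counterterms}
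\begin{prop}\label{prop:vanish}
If $1\le j\le J(M,E)$, then $\beta_j$ is exact on every symbol bundle of type $(M,E)$.
\end{prop}
\begin{pf}
By assumption, either $K=0$, or $K=K^d$ has dimension one with $d$ odd and $\kappa_0\ne0$ on it. In particular $n\ge2$. We keep the letter $o$ for the vertical orientation sheaf on $\M$, and denote by $e$ the vertical Euler class. Put
$$z_k=\rho_*c_k(V)\in H^{2k-n+1}(\M;o),\qquad1\le k\le r.$$
The Gysin sequence shows that $z_ke=0$, and that $z_k=0$ if and only if $c_k(V)$ comes from $\M$. If all the $z_k$ vanish, then $\ch(V)\Td$ comes from $\M$. In that case $\beta_j$ is exact by (\ref{eq:bound}) and Proposition \ref{prop:class}.

Suppose that $z_k\ne0$. Let $s$ be its filtration in the Serre spectral sequence of $\pi$, that is, the least integer such that $z_k$ is non zero over the $s$-skeleton of $B$. We have $s\ge1$ because $V\simeq\rho^*E$ on the fibres. The leading term of $z_k$ lies in a subquotient of the $s$-th cohomology of $B$ with local coefficients $H^p(M;o)$, where $p=2k-n+1-s$. So $H^p(M;o)\ne0$.

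If $p=0$, then $M$ is orientable and $z_k=\pi^*a$ for a non zero class $a$ with twisted coefficients. From $0=\pi_*(z_ke)=\chi(M)\,a$ we get $\chi(M)=0$. Thus the exception to (\ref{eq:K}) does not arise, and $K^{2k-s}\ne0$ in all cases. As $2k-s<2r$, this is impossible if $K=0$. Otherwise it forces $s=2k-d$, which is odd.

We next exclude $s=1$. Over the $1$-skeleton, the symbol bundle is obtained by gluing trivial pieces with one element $\bar A\phi$ at the midpoint of each edge. Gluing with the $\phi$'s alone gives a vector bundle $\E$. The difference $c(V)-c(\rho^*\E)$ is then the sum over the edges of the classes $\pm\iota_!\,\delta(\sigma_A)$. Here $\sigma_A$ is the leading symbol of $\bar A$, and $\iota_!$ is the Gysin map of the fibre over the midpoint. Since $\bar A\in\bar G$ has index zero, $\kappa_0(\delta(\sigma_A))=0$. The class $\delta(\sigma_A)$ has degrees $<2r$ and $\kappa_0$ is injective on $K$, so $\delta(\sigma_A)$ comes from $M$. Hence $z_k$ vanishes over the $1$-skeleton.

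Therefore $s\ge3$ and $d=2k-s\le2r-3$. This settles the case $J=\infty$.

It remains to treat $J=j=1$. Every rational homology class of degree three is represented by a manifold, so we may assume that $B$ is a closed connected oriented $3$-manifold. A non zero $z_k$ then has $s=3$ and $2k=d+3$. By (\ref{eq:K}) it equals $\pm\rho_*\iota_!v$ for some $v\in H^d(X)$, where $\iota$ is the inclusion of one fibre. After adjusting the sign of $v$, we have $c(V)=\rho^*c'+\iota_!v$ for some class $c'$ on $\M$. Since $\iota^*\iota_!=0$,
$$\log c(V)=\rho^*\log c'+\iota_!\left(v\,c(E)^{-1}\right).$$
By (\ref{eq:newton}) and (\ref{eq:bound}), $\int_\X\ch(V)\Td=\pm\kappa_1(v)=0$.
\end{pf}

\begin{lem}\label{lem:bord}
If $\beta_j$ is exact on every symbol bundle of type $(M,E)$, then a natural counterterm of degree $2j$ exists.
\end{lem}
\begin{pf}
Let $Z$ be the free abelian group on the isomorphism classes of pairs $(N,\dd)$, where $N$ is a closed connected oriented $2j$-manifold and $\dd$ is a symbol datum over $N$. Disjoint unions are read as sums. For a symbol datum over a compact oriented $(2j+1)$-manifold $W$, we set
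$$h(\partial W,\dd)=\int_W\beta_j(\dd).$$
This only depends on the element of $Z$. Indeed, pulling back by a map $W\to W$ which collapses a collar makes the datum a product near the boundary, without changing the integral. Two fillings can then be glued to a closed manifold, on which the integral of $\beta_j$ vanishes. So $h$ defines a homomorphism on the subgroup generated by boundaries. Since $\C$ is divisible, it extends to a homomorphism $h:Z\to\C$, which we fix.

Given a symbol datum $\dd$ over $B$, choose $f_0$ with $df_0=\beta_j(\dd)$. For maps $\varphi:N\to B$, the quantity
$$h(N,\varphi^*\dd)-\int_N\varphi^*f_0$$
is additive, and it vanishes on boundaries by Stokes' formula. It therefore defines a homomorphism on the framed bordism group $\Omega^{\rm fr}_{2j}(B)$. By Serre's finiteness theorem \cite{Se}, $\Omega^{\rm fr}_{2j}(B)\otimes\Q\simeq H_{2j}(B;\Q)$. So this homomorphism is given by a unique de Rham class. Adding a representative of that class to $f_0$, we obtain a form $f(\dd)$ with
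$$df(\dd)=\beta_j(\dd),\qquad\int_N\varphi^*f(\dd)=h(N,\varphi^*\dd)$$
for all stably framed $N$ and all $\varphi$. These conditions determine $f(\dd)$ up to exact forms, and they are preserved by pull-backs and isomorphisms. Hence $f$ is natural.
\end{pf}

\subsection{The obstruction}
Let $T$ be a torus, and let $[N]$ denote multiplication by $N$ on $T$.

\begin{lem}\label{lem:real}
Let $W$ be a bundle of rank $r$ over a closed manifold $Y$. Let $\gamma\in H^*(T\times Y,\{0\}\times Y)$ have components in even degrees $\le2r$ only. Then for some $N\ge1$ there is a bundle of rank $r$ over $T\times Y$ which restricts to $W$ on $\{0\}\times Y$ and has rational Chern class $c(W)+[N]^*\gamma$.
\end{lem}
\begin{pf}
For any coefficient group $\Pi$,
$$H^*(T\times Y,\{0\}\times Y;\Pi)=\bigoplus_{i>0}H^i(T;\Z)\otimes H^*(Y;\Pi),$$
and $[N]^*$ acts on the $i$-th summand by $N^i$. After a first pull-back we may thus assume that $\gamma$ is integral. Then $c(W)+\gamma$ defines a map to $\prod_{k\le r}K(\Z,2k)$, which $W$ lifts to $BU(r)$ over $\{0\}\times Y$.

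The map $BU(r)\to\prod_{k\le r}K(\Z,2k)$ is a rational equivalence and an isomorphism on $\pi_2$. Its fibre is therefore simply connected with finite homotopy groups. The successive obstructions to extending the lift are finite in number, and each lies in one of the groups above with $\Pi$ finite. Each is killed by a further pull-back with $N=|\Pi|$.
\end{pf}

\begin{prop}\label{prop:obs}
If $j>J(M,E)$, there is a gauge bundle of type $(M,E)$ carrying an elliptic family $g$ of order zero and Fredholm index zero with $\ch_j(\ind g)\ne0$. For $j=J+1$ the base can be taken to be $T^{2j}$.
\end{prop}
\begin{pf}
It suffices to treat $j=J+1$. Indeed, tensoring with the hyperplane bundle on $\C P^k$ multiplies $\ch(\ind g)$ by the Chern character of that bundle, which yields an example for $J+1+k$.

Let $T=T^{2j}$, and let $a_1,\dots,a_{2j}$ be a basis of $H^1(T)$. We shall choose an even class $\gamma$ on $T\times M$, of degrees $\le2r$ and vanishing on $\{0\}\times M$, and an odd class $\delta$ on $T\times X$, of degrees $<2r$. Lemma \ref{lem:real} gives $\E\to T\times M$ with $c(\E)=c(E)+[N]^*\gamma$. Applied again to $\rho^*\E$, with $S^1$ as the torus, it gives an automorphism $\sigma$ of $\rho^*\E$ with $\delta(\sigma)=N'\delta$. The integers $N$ and $N'$ do not affect what follows, and we omit them.

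Let $g$ have leading symbol $\sigma$. Its Fredholm index is $\pm\kappa_0(\delta|_X)$. We compute $\ch_j(\ind g)$ from (\ref{eq:ind}), using
$$c(\E)^{-1}=c(E)^{-1}-\gamma\,c(E)^{-2}+\gamma^2c(E)^{-3}-\cdots.$$

As $X$ bounds the disc bundle, $\rho^*H^*(M)$ is its own annihilator for the Poincar\'e pairing on $X$. So a class $v\in H^m(X)$ which is non zero in $K^m$ has a {\it dual} $w\in H^{2n-1-m}(M)$ with $\int_Xvw\ne0$. By (\ref{eq:K}) we have $m\geq n-1$, hence $\deg w\le n\le m+1$. Since $J$ is finite, one of the following cases holds.
\begin{enumerate}
\item $K^m\ne0$ for some even $m<2r$. Here $j=1$. Choose $v$ non zero in $K^m$ with dual $w$, and take $\delta=a_1v$ and $\gamma=a_2w$.

\item $K$ lies in odd degrees and $\kappa_0$ is not injective on it. Again $j=1$. Choose $v=v_m+v_{m+2}+\cdots$ of degrees $<2r$, with $\kappa_0(v)=0$ and $v_m$ non zero in $K^m$. Let $w$ be dual to $v_m$, so that $vw=v_mw$, and take $\delta=v$.

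If $\deg w\le2r-2$, take $\gamma=a_1a_2w$. Otherwise $2r\le\deg w\le n\le m+1\le2r$, so that $n=2r$ and $m=n-1$. By (\ref{eq:K}), $M$ is then orientable with $\chi(M)=0$, and therefore has cohomology in some odd degree. Hence the top class $w$ is a product $w_1w_2$ of odd classes. Take $\gamma=a_1w_1+a_2w_2$, which has $\gamma^2=-2a_1a_2w$.

\item $K=K^d$ has dimension one, with $d\le2r-3$ odd and $\kappa_0\ne0$ on it. Let $v$ generate $K$, with dual $w$, and take $\delta=a_1a_2v$. If $\kappa_1(v)\ne0$, then $j=1$ and we take $\gamma=0$. If $\kappa_1(v)=0$, then $j=2$ and we take $\gamma=a_3a_4w$.
\end{enumerate}
In each case the degree bounds hold and $\kappa_0(\delta|_X)=0$. When $\gamma=0$, formula (\ref{eq:ind}) gives $\pm\kappa_1(v)\,a_1a_2\ne0$. In all other cases, the part of $\delta\,c(\E)^{-1}$ of degree $2j$ along $T$ is a non zero multiple of $a_1\cdots a_{2j}\,vw$. As $vw$ has top degree on $X$, only $l=0$ contributes to (\ref{eq:ind}), and the result is non zero.
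\end{pf}

\begin{pf}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:vanish} and Lemma \ref{lem:bord} show that (c) implies (a).

Assume (a). Two data on a \pdo\ bundle are the restrictions of one datum over $[0,1]\times B$. By naturality, $[w_j+f]$ is therefore independent of the datum and commutes with pull-backs. In particular (b) holds. On a $G_{-\infty}$-bundle we may use a $G_{-\infty}$-connection and a constant weight. The symbol datum then comes from a point, so $f$ is exact and $[w_j+f]=[\tr(\Omega^j)]$.

Finally assume (b), and suppose that $j>J$. Let $g$ be as in Proposition \ref{prop:obs}. Its symbol is an automorphism of the $\bar G$-bundle. Take a standard datum $\dd$, and a standard datum $\dd'$ with symbol $g^*\dd$. By (b), both $f(\dd')-f(\dd)$ and $(w_j+f)(\dd')-(w_j+f)(\dd)$ are exact. Hence $w_j(\dd')-w_j(\dd)$ is exact. Now apply Theorem \ref{thm:ell} with $D=g$, $\dd^+=\dd'$ and $\dd^-=\dd$. The term $\tau_j$ vanishes, so $\ch_j(\ind g)=0$. This is a contradiction.
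\end{pf}

\begin{cor}\label{cor:ext}
The classes $\ch_j$, $j\ge1$, of $G_{-\infty}$-bundles all extend to characteristic classes of $G$-bundles if and only if $J(M,E)=\infty$.
\end{cor}
\begin{pf}
Sufficiency is part of Theorem \ref{thm:main}. Suppose that $j=J+1$ is finite, and let $g$ be the family on $\cE\to T^{2j}$ constructed above. By (\ref{eq:ind}), $\ch_i(\ind g)=0$ for $i<j$. Let $U\subset T^{2j}$ be an open ball. The $K$-theory of its complement is torsion free, so $\ind g$ vanishes there, as it does on $\bar U$. A family with zero index class can be made invertible by a smoothing perturbation (compare \cite[Section 3]{R}). So the symbol of $g$ has invertible lifts on both pieces.

Along $\partial U$ these lifts differ by a map $u:S^{2j-1}\to G_{-\infty}$. It is not null homotopic, since $\ind g\ne0$. By Bott periodicity, the bundle $\cE_u\to S^{2j}$ clutched by $u$ has $\ch_j(\cE_u)\ne0$.

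On the other hand, the two lifts define an isomorphism between $\cE$ and the bundle obtained by regluing $\cE$ along $\partial U$ with $u$. For any characteristic class of degree $2j$, this regluing changes the integral over $T^{2j}$ by plus or minus the integral for $\cE_u$. So every characteristic class of $G$-bundles of degree $2j$ vanishes on $\cE_u$, and none of them extends $\ch_j$.
\end{pf}

\section{Counterterms which are natural as forms}
When $J=\infty$ the topological obstruction vanishes, and one might hope for a universal expression in $\nabla$ and $Q$. We now rule this out.

\begin{thm}\label{thm:strict}
For no pair $(M,E)$ and no $j\ge1$ is there a strictly natural counterterm of degree $2j$, even one defined on standard symbol data only.
\end{thm}

For a standard weight $L$, let $\mathfrak z_L$ be the algebra of symbols of order $\le0$ which commute with $L$.

\begin{lem}\label{lem:lambda}
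Suppose that $f$ is a strictly natural counterterm of degree two on standard symbol data. Then there are $\R$-linear maps $\lambda_L:\mathfrak z_L\to\C$ which vanish on commutators and satisfy
\begin{equation}\label{eq:lambda}
\lambda_{L_1}(\zeta)-\lambda_{L_0}(\zeta)=\res\left(\zeta\,(L_1-L_0)\right)
\end{equation}
whenever $\zeta$ commutes with all members of a smooth path $L_s$ of standard weights.
\end{lem}
\begin{pf}
We use trivial bundles over balls in $\R^m$, and write $f(\theta,L)$ for $f(d+\theta,L)$. Let $\lambda_L(\zeta)$ be the value of $f(x\,dy\,\zeta,L)$ on $(\partial_x,\partial_y)$ at the origin of $\R^2$. We claim that, for constant $L$ and any $\mathfrak z_L$-valued $\theta$,
\begin{equation}\label{eq:jet}
f(\theta,L)=\lambda_L(\Omega).
\end{equation}
By restricting to planes, it suffices to check this at the origin of $\R^2$. Put $\zeta=\Omega_0(\partial_x,\partial_y)$. We apply two gauge transformations, the exponentials of a linear and of a quadratic $\mathfrak z_L$-valued function. They preserve $L$ and $\zeta$, and can be chosen so that
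$$\theta=x\,dy\,\zeta+x^2\theta_1+xy\,\theta_2+y^2\theta_3$$
for some one-forms $\theta_k$. Consider $x\,dy\,\zeta+\sum y_k\theta_k$ on $\R^2\times\R^3$. Its pull-backs by the maps $(x,y,x^2,xy,y^2)$ and $(x,y,0,0,0)$ are $\theta$ and $x\,dy\,\zeta$. These maps have the same $1$-jet at the origin, so strict naturality gives (\ref{eq:jet}).

Take $\theta=x\,dy\,\zeta+x\,dz\,\zeta'$. Since $f$ is a two-form, (\ref{eq:jet}) at the origin shows that $\lambda_L$ is $\R$-linear. Next take $\theta=dx\,u+y\,dz\,v$ with $u,v\in\mathfrak z_L$. Then
$$f=\lambda_L(v)\,dy\wedge dz+y\,\lambda_L([u,v])\,dx\wedge dz.$$
Here $[\nabla,L]=0$, so $df=\beta_1=0$. Hence $\lambda_L([u,v])=0$.

Finally consider the datum $(x\,dy\,\zeta,L_s)$ in the variables $(s,x,y)$. On a plane $y=y_0$ it is pulled back from the $s$-line, so $f$ restricts to zero there. The same holds on a plane $x=x_0$, after the gauge transformation $e^{-x_0y\zeta}$. Together with (\ref{eq:jet}) this gives $f=\lambda_{L_s}(\zeta)\,dx\wedge dy$. The equation $df=\beta_1$ then reads $\partial_s\lambda_{L_s}(\zeta)=\res(\zeta\,\partial_sL_s)$.
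\end{pf}

\begin{lem}\label{lem:symbols}
Let $n\ge2$. There are symbols $Q_1,Q_2$ of order one with positive scalar leading symbols, and symbols $u_l,v_l$ $(1\le l\le n)$ of order $\le0$, such that the commutators $\zeta_l=[v_l,u_l]$ have the following properties:
\begin{enumerate}
\item $\zeta_1+\cdots+\zeta_n=0$;
\item $u_1,v_1$ commute with $Q_2$, and $u_l,v_l$ commute with $Q_1$ for $l\ge2$;
\item $\res\left(\zeta_1(\log Q_2-\log Q_1)\right)\ne0$.
\end{enumerate}
\end{lem}
\begin{pf}
We first work with scalar symbols on $(\R/2\pi\Z)^2\times\R^{n-2}$, with the product $\sum_\alpha\frac{(-i)^{|\alpha|}}{\alpha!}\partial_\xi^\alpha a\,\partial_x^\alpha b$. We write $\partial_l=\partial/\partial\xi_l$. Choose three smooth functions:
\begin{itemize}
\item $h(\xi)\ge0$, non zero, homogeneous of degree $0$ and supported in $\{\xi_1,\xi_2>0\}$;
\item $\psi(x_3,\dots,x_n)\ge0$, non zero and compactly supported, with $\psi=1$ if $n=2$;
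\item $\vartheta(x_3,\dots,x_n,\xi)$, homogeneous of degree $0$, compactly supported in $x$, supported in $\{\xi_1,\xi_2>0\}$, and equal to $1$ near the support of $\psi h$.
\end{itemize}
By Euler's identity, the functions $a_l=h\,\xi_l|\xi|^{-n}$ satisfy $\sum\partial_la_l=0$. Let $m_l$ be the formal series $(e^{\partial_l}-1)/\partial_l$, and set
\begin{align*}
u_1&=\vartheta\,e^{ix_1},&v_1&=e^{-ix_1}\,\psi\,m_2a_1,\\
u_2&=\vartheta\,e^{ix_2},&v_2&=e^{-ix_2}\,\psi\,m_1a_2,\\
u_l&=i\,\vartheta\,x_l,&v_l&=\psi\,m_1m_2a_l\qquad(l\ge3).
\end{align*}
For $b$ independent of $x_1,x_2$, we have $[e^{-ix_l}b,e^{ix_l}]=(e^{\partial_l}-1)b$ when $l\le2$, and $[b,ix_l]=\partial_lb$ when $l\ge3$. Hence $\zeta_l=\psi\,m_1m_2\,\partial_la_l$ for every $l$. This gives the first property.

For $k=1,2$, choose $Q_k$ with full symbol $\xi_k$ near the support of $\vartheta$. The symbols $u_1,v_1$ do not depend on $x_2$, and the others do not depend on $x_1$. This gives the second property.

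The symbol $\zeta_1$ has order $-n$ and leading term $\psi\,\partial_1a_1$. The derivative of a function homogeneous of degree $1-n$ has integral zero over the unit sphere. Therefore the residue in the third property is a positive multiple of
$$\int_{S^{n-1}}\partial_1a_1\,\log\frac{\xi_2}{\xi_1}=\int_{S^{n-1}}\frac{a_1}{\xi_1}=\int_{S^{n-1}}h>0.$$

For $n\ge3$ the model manifold embeds as an open subset of a ball in $M$. We trivialise $E$ on that ball and tensor all symbols with the identity matrix.

For $n=2$ we embed the cone $\{\xi_1,\xi_2>0\}\subset T^*T^2$ instead. With $\nu=\xi_2/\xi_1$, the formulae
$$t=x_1-\frac\nu2\sin2x_2,\qquad y=\sqrt{2\nu}\,\sin x_2,\qquad\tau=\xi_1,\qquad\eta=\xi_1\sqrt{2\nu}\,\cos x_2$$
define an injective homogeneous map into $T^*(S^1\times\R)$, and $\tau\,dt+\eta\,dy=\xi_1dx_1+\xi_2dx_2$. We embed the annulus $S^1\times\R$ in a disc of $M$. The Maslov bundle of this canonical transformation is flat, hence trivial as a line bundle, since $H^2(T^2;\Z)$ has no torsion. So there is an associated Fourier integral operator which is elliptic near the support of $\vartheta$.

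Conjugation by this operator preserves products of symbols supported there, and transports leading symbols by Egorov's theorem \cite[Section 25.3]{H}. We take $Q_k$ equal to the conjugate of $\xi_k$ near the image of that support. The first two properties persist. So does the third, because the residue of a symbol of order $-n$ only involves its leading term and is invariant under homogeneous canonical transformations.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm:strict}]
Suppose that $f$ exists. Any two standard data are joined by a path of standard data, so $f$ satisfies condition (b) of Theorem \ref{thm:main}. If $n=1$ this is impossible, since $J=0$. So let $n\ge2$.

Let $\omega$ be the curvature of the hyperplane bundle on $\C P^{j-1}$. Tensoring a datum with this bundle replaces $\Omega$ by $\Omega+\omega$. The integral of the new $\beta_j$ over $\C P^{j-1}$ is $j\left(\int\omega^{j-1}\right)\beta_1$. Integrating $f$ in the same way gives, up to a non zero factor, a strictly natural counterterm of degree two. We may thus assume $j=1$.

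Take the symbols of Lemma \ref{lem:symbols} and put $L_k=\log Q_k$. A symbol which commutes with $Q$ also commutes with $\log Q$. Now $\zeta_1$ is a commutator in $\mathfrak z_{L_2}$, while $\zeta_1=-\sum_{l\ge2}\zeta_l$ is a sum of commutators in $\mathfrak z_{L_1}$. By Lemma \ref{lem:lambda},
$$\lambda_{L_1}(\zeta_1)=\lambda_{L_2}(\zeta_1)=0.$$
Moreover $\zeta_1$ commutes with $(1-s)Q_1+sQ_2$ for all $s$. So (\ref{eq:lambda}) gives $\res(\zeta_1(L_2-L_1))=0$, which contradicts Lemma \ref{lem:symbols}.
\end{pf}

\section{Relation to gauge anomalies}
Let $D_b$, $b\in B$, be a family of self-adjoint elliptic operators of positive order on $C^\infty(M,E)$, and fix a weight $L$. On the open set $U_\lambda\subset B$ where $\lambda\in\R$ is not an eigenvalue, put
$$F_\lambda=\frac{D-\lambda}{|D-\lambda|},\qquad\omega_{2j}^\lambda=\tr^L\left(F_\lambda\,(dF_\lambda)^{2j}\right).$$
The symbol of $F_\lambda$ does not depend on $\lambda$. So $p=\frac12(1+\bar F_\lambda)$ is a family of idempotent symbols on all of $B$.

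When $b\mapsto p(b)$ is contractible, Mickelsson and Paycha \cite[Theorem 4]{MP} find a single form $\theta_{2j}$ on $B$ such that all the forms $\omega_{2j}^\lambda-\theta_{2j}$ are closed. For $j=1$ they obtain in this way the curvatures of the local vacuum line bundles. The exact condition is the following.

\begin{thm}
There is a form $\theta_{2j}$ on $B$ such that $\omega_{2j}^\lambda-\theta_{2j}$ is closed on every $U_\lambda$ if and only if
$$\Big(\int_X\ch(V_p)\Td\Big)_{[2j+1]}=0.$$
\end{thm}
By \cite{APS}, this class is, up to sign, the component of degree $2j+1$ of the Chern character of the index of the family in $K^1(B)$.\medskip

\begin{pf}
On $U_\lambda$ let $P=\frac12(1+F_\lambda)$ and $\nabla=d+F_\lambda\,dP$. Then $[\nabla,P]=0$ and $\Omega=(dP)^2$, so that $\omega_{2j}^\lambda=4^j\tr^L(F_\lambda\Omega^j)$. The symbol of $\nabla$ is defined on all of $B$, and (\ref{eq:dtr}) gives
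$$d\omega_{2j}^\lambda=-4^j\left(2\beta_j(p)-\beta_j\right).$$
The right hand side is a global form, and $\theta_{2j}$ exists precisely when it is exact. The form $\beta_j$ is exact by Lemma \ref{lem:basic}, the bundle being trivial. The class of $\beta_j(p)$ is given by Proposition \ref{prop:class}.
\end{pf}

\end{document}
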